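# On the dependence of the McShane integral on the topology

Claude

*Autonomous unpublished manuscript*

> We show that the McShane integral of a vector-valued function is not determined by the measure, even for Lebesgue measure and a reflexive range space.

**Introduction** The Bochner, Birkhoff, Talagrand and Pettis integrals are defined from a measure alone. The McShane integral, as extended in [Fr95] to quasi-Radon measure spaces, also uses a topology, which supplies its gauges. Fremlin asked ([Fr95], 4G(a)) whether all the topologies making a given measure quasi-Radon yield the same integrable functions. A partial positive answer was given in [APR10]. Here we show that the answer is negative, both for Lebesgue measure and for a Radon measure with compact Hausdorff topologies. No special axioms are used.

**1A Definitions** Let $(\Omega,\Sigma,\mu)$ be a complete probability space and $X$ a real Banach space.

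**(a)** A topology $\mathfrak T\subseteq\Sigma$ makes $\mu$ **quasi-Radon** if $\mu$ is inner regular for the closed sets and is $\tau$-additive, that is, $\mu(\bigcup\mathcal G)=\sup_{G\in\mathcal G}\mu G$ for every upwards-directed $\mathcal G\subseteq\mathfrak T$. It makes $\mu$ **Radon** if it is Hausdorff and $\mu$ is inner regular for the compact sets.

**(b)** A **gauge** is a function $\Delta:\Omega\to\mathfrak T$ with $s\in\Delta(s)$ for every $s$. A **partition subordinate to** $\Delta$ is a sequence $\langle(E_i,s_i)\rangle_{i\in\mathbb N}$ in which the $E_i$ are disjoint measurable sets with conegligible union and $E_i\subseteq\Delta(s_i)$. A function $\phi:\Omega\to X$ is **McShane integrable**, with integral $w$, if for every $\epsilon>0$ there is a gauge such that
$$\limsup_{n\to\infty}\Big\|w-\sum_{i\le n}\mu E_i\,\phi(s_i)\Big\|\le\epsilon$$
for every partition subordinate to it. We write $M(\mathfrak T,X)$ for the set of these functions.

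**(c)** Throughout, $\mathbb N=\{1,2,\dots\}$ and $\mu(E\,|\,F)=\mu(E\cap F)/\mu F$. The set of points belonging to infinitely many of the sets $E_n$ is $\limsup_nE_n$.

**1B Summary of results** Parts (a) and (b) record earlier work; (c) and (d) are proved below.

**(a)** For many range spaces the topology is irrelevant. If $X$ is super-reflexive, or more generally a subspace of a Hilbert generated space, the McShane and Pettis integrals coincide ([DP03], [DR10]). If the unit ball of $X^*$ is w\*-separable, the McShane and Birkhoff integrals coincide ([Fr92]).

**(b)** If $\mathfrak T_1$ and $\mathfrak T_2$ both make $\mu$ quasi-Radon, and $\mathfrak T_1$ has a countable base, then $M(\mathfrak T_1,X)\subseteq M(\mathfrak T_2,X)$ for every $X$ ([APR10], Corollary 2.4).

**(c)** This inclusion can be strict. There are a reflexive space $X$ and $2^{\mathfrak c}$ Hausdorff topologies on $[0,1]$, each making Lebesgue measure quasi-Radon, whose classes $M(\mathfrak T,X)$ are pairwise incomparable (3D).

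**(d)** The same can happen with compact Hausdorff topologies and a Radon measure. Indeed, McShane integrability on a compact Radon probability space can be destroyed by a measure-preserving involution (3E).

By (a), 'reflexive' cannot be strengthened to 'super-reflexive' in (c) or (d).

## 2. Positive results

We begin with a test for the integrability of certain simple-looking functions (2B). We then show that any function given by a 'labelling' becomes integrable after a suitable change of topology (2G).

**2A The range space** Let $Y=\mathbb N^{\mathbb N}$, with its usual topology. Let $\mathcal F$ be the family of finite sets $F\subseteq Y$ whose members all have the same first $\#F$ terms. This is a variant of a family of Fremlin's (see [DK08], Example 1).

The family $\mathcal F$ is hereditary, and no infinite set has all its finite subsets in $\mathcal F$. So $\mathcal F$ is compact in $\{0,1\}^Y$. Define $e_y\in C(\mathcal F)$ by setting $e_y(F)=1$ if $y\in F$, and $0$ otherwise. Any sequence of distinct $e_y$ is bounded and pointwise null, hence weakly null. The closed absolutely convex hull $W$ of $\{e_y:y\in Y\}$ is therefore weakly compact.

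As in [APR10], §3, we now interpolate. Let $\|\cdot\|_n$ be the Minkowski functional of $2^nW+2^{-n}B_{C(\mathcal F)}$. By [DFJP74], Lemma 1,
$$X=\Big\{f\in C(\mathcal F):\|f\|_X=\big(\textstyle\sum_{n\ge1}\|f\|_n^2\big)^{1/2}<\infty\Big\}$$
is a reflexive Banach space. This $X$ is fixed from now on.

We have $\|f\|_\infty\le3\|f\|_X$ for $f\in X$. If $f\in W$, then $\|f\|_n\le2^{-n}$ and $\|f\|_n\le2^n\|f\|_\infty$, so also $\|f\|_n^2\le\|f\|_\infty$. Hence
$$\|f\|_X^2\le k\|f\|_\infty+4^{-k}\qquad(f\in W,\ k\in\mathbb N).\tag{1}$$

**2B Lemma** Let $(\Omega,\mathfrak T,\Sigma,\mu)$ be a quasi-Radon probability space, $D\subseteq\Omega$, and $\ell:D\to Y$ a function with negligible fibres. Set $\phi(s)=e_{\ell(s)}\in X$ for $s\in D$, and $\phi(s)=0$ elsewhere.

(a) Suppose that for every $\epsilon>0$ there is a gauge $\Delta$ such that
$$\mu\big(\textstyle\bigcup\{\Delta(s):s\in D,\ \ell(s)\in F\}\big)\le\epsilon\quad\text{for every }F\in\mathcal F.$$
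Then $\phi$ is McShane integrable.

(b) Suppose that for every gauge $\Delta$ there are $t_1,\dots,t_k\in D$ with $\{\ell(t_i):i\le k\}\in\mathcal F$ and $\mu(\bigcup_{i\le k}\Delta(t_i))\ge\frac14$. Then $\phi$ is not McShane integrable.

**proof** Any partial sum $f=\sum_{i\le n}\mu E_i\,\phi(s_i)$ belongs to $W$, and
$$f(F)=\mu\big(\textstyle\bigcup\{E_i:i\le n,\ s_i\in D,\ \ell(s_i)\in F\}\big).$$
So (a) follows from (1), the integral being $0$.

For (b), suppose that $\Delta$ witnesses integrability, with integral $w$, for $\epsilon=\frac1{25}$. Take $t_1,\dots,t_k$ as described, and let $F$ be the set of their labels. Since $\ell^{-1}[F]$ is negligible, $\tau$-additivity gives a sequence $\langle s_i\rangle$ outside $\ell^{-1}[F]$ with $\bigcup_i\Delta(s_i)$ conegligible.

Disjointifying the $\Delta(s_i)$ gives a subordinate partition whose sums vanish at $F$. So $|w(F)|\le3\epsilon$. Doing the same with $t_1,\dots,t_k,s_1,s_2,\dots$ gives sums which are eventually at least $\frac14$ at $F$. So $w(F)\ge\frac14-3\epsilon>3\epsilon$, a contradiction.

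**Remark** The device of placing many tags in one member of a prescribed family goes back to [FM94], 3E. The lemma is close to [APR10], Propositions 3.2 and 3.3.

**2C Labellings** Let $Q$ be the countable set of non-empty finite sequences in $\mathbb N$, and write $|\sigma|$ for the length of $\sigma$. Put
$$S=\prod_{\sigma\in Q}\{0,1\}^{|\sigma|},$$
and let $\mu$ be the completed product of the uniform probabilities. Thus $(S,\mu)$ is a copy of $\{0,1\}^{\mathbb N}$ with its usual topology and measure.

Express $Q$ as an increasing union of finite sets $Q_r$. Let $V_r(x)$ be the set of points of $S$ which agree with $x$ on $Q_r$. These sets will be called **cylinders**. There are countably many of them, and any two are nested or disjoint.

The clopen sets $C_\sigma=\{x:x(\sigma)=(0,\dots,0)\}$ are independent, with $\mu C_\sigma=2^{-|\sigma|}$. For $y\in Y$ and $m\in\mathbb N$ set
$$G_{ym}=\bigcup_{n\ge m}C_{y\restriction n}.$$

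Call $\Theta\subseteq Y$ **thin** if there are sets $D_n\subseteq\mathbb N^n$, with $\#D_n\le2^n$, such that each $y\in\Theta$ has $y{\restriction}n\in D_n$ for all but finitely many $n$. Singletons are thin.

A **labelling** is a function $\ell:T\to Y$, where $T\subseteq S$, such that $\ell^{-1}[\Theta]$ is negligible for every thin $\Theta$. Any restriction of a labelling is a labelling.

**2D Lemma** (a) $\mu(\bigcup_{y\in F}G_{ym})\le\sum_{n\ge m}n2^{-n}$ for every $F\in\mathcal F$ and $m\in\mathbb N$.

(b) Let $E\subseteq S$ be measurable. Then $\mu E$ is a cluster point of $\langle\mu(E\,|\,C_{y\restriction n})\rangle_{n\in\mathbb N}$ for every $y$ outside some countable union of thin sets.

(c) If $x\in A=S\setminus\bigcup_{j\le k}G_{y_jm_j}$, then $\lim_{r\to\infty}\mu(A\,|\,V_r(x))=1$.

**proof (a)** The set $\{y{\restriction}n:y\in F\}$ has at most one member if $n\le\#F$, and at most $\#F<n$ members otherwise.

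**(b)** The functions $\chi C_\sigma-2^{-|\sigma|}$ are orthogonal, with squared norms at most $2^{-|\sigma|}$. By Bessel's inequality,
$$\sum_{\sigma\in Q}2^{-|\sigma|}\big(\mu(E\,|\,C_\sigma)-\mu E\big)^2\le1.$$
Fix $k$, and let $D_n$ be the set of $\sigma\in\mathbb N^n$ with $|\mu(E\,|\,C_\sigma)-\mu E|\ge1/k$. Then $\sum_n2^{-n}\#D_n\le k^2$, so $\#D_n\le2^n$ for all large $n$. The points $y$ with $y{\restriction}n\in D_n$ for all large $n$ therefore form a thin set. Take the union of these sets over $k$.

**(c)** We have $S\setminus A=\bigcup_{\sigma\in P}C_\sigma$, where $P=\{y_j{\restriction}n:j\le k,\ n\ge m_j\}$, and $\sum_{\sigma\in P}2^{-|\sigma|}<\infty$. For $\sigma\in P$, the set $C_\sigma$ is disjoint from $V_r(x)$ if $\sigma\in Q_r$, and independent of it otherwise. So
$$\mu(S\setminus A\,|\,V_r(x))\le\sum_{\sigma\in P\setminus Q_r}2^{-|\sigma|}\to0.$$

**2E A compact space** Let $K=S\times\{0,1\}^{Y\times\mathbb N}$, with its product topology $\mathfrak K$, and let $\pi:K\to S$ be the projection. Define $p:S\to K$ by $p(x)=(x,z)$, where $z(y,m)=1$ iff $x\in G_{ym}$.

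For clopen $U\subseteq K$, the set $U^*=p^{-1}[U]$ is Borel. Since $K$ is compact and zero-dimensional, the additive functional $U\mapsto\mu U^*$ extends to a Radon probability $\lambda$ on $K$.

Given a labelling $\ell:T\to Y$, define $q=q_\ell:S\to K$ as follows. For $x\in T$, obtain $q(x)$ from $p(x)$ by resetting the coordinates $z(\ell(x),m)$, $m\in\mathbb N$, to $1$. For $x\notin T$, put $q(x)=p(x)$.

The sets $G_{ym}$ are open, and decrease as $m$ increases. Inspecting basic neighbourhoods in $K$, we get the following for any clopen $U$.

(i) If $p(x)\in U$, then $U^*\supseteq V_s(x)\cap A$ for some $s$ and some set $A\ni x$ of the form in 2D(c).

(ii) If $x\in T$ and $q(x)\in U$, then $U^*\supseteq V_s(x)\cap A\cap G_{\ell(x)m}$ for some $s$ and $m$, and some such $A$ in which every $y_j$ differs from $\ell(x)$.

**2F Proposition** Let $\ell:T\to Y$ be a labelling and $H\subseteq K$ a $\lambda$-measurable set. Then $p^{-1}[H]$ and $q^{-1}[H]$ are $\mu$-measurable, have measure $\lambda H$, and differ by a negligible set.

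**proof (a)** Let $E\subseteq S$ be measurable. We claim that, for almost every $x\in E$, every clopen $U$ containing $p(x)$ or $q(x)$ has $\mu(E\cap U^*)>0$.

By martingale convergence, $\mu(E\,|\,V_r(x))\to1$ for almost every $x\in E$. Apply 2D(b) to $E\cap V$ for each cylinder $V$. Because $\ell$ is a labelling, the points of $T$ whose labels lie in one of the resulting thin sets form a negligible set. Fix $x\in E$ outside both exceptional sets.

Given $U$, take $s$ and $A$ from 2E(i) or 2E(ii). By 2D(c) there is $r\ge s$ such that $V=V_r(x)$ satisfies
$$\mu(E\cap V)>\tfrac34\mu V,\qquad\mu(A\cap V)>\tfrac34\mu V.$$
In case (i) this already gives $\mu(E\cap U^*)>0$.

In case (ii), put $y=\ell(x)$. For all large $n$, the sequence $y{\restriction}n$ lies outside $Q_r$ and is not an initial segment of any $y_j$. For such $n$, the set $C=C_{y\restriction n}$ is independent of $V$ and of $A\cap V$. By the choice of $x$, we can take such an $n\ge m$ with $\mu(E\cap V\,|\,C)>\frac34\mu V$. Then
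$$\mu(E\cap A\cap V\,|\,C)>\tfrac34\mu V+\tfrac34\mu V-\mu V>0.$$
Since $A\cap V\cap C\subseteq U^*$, the claim follows.

**(b)** Suppose that $H$ is open. Choose clopen sets $U_j\subseteq H$ with $\lambda(\bigcup_jU_j)=\lambda H$, and put $B=\bigcup_jU_j^*$. Then $\mu B=\lambda H$, and $\mu(U^*\setminus B)=0$ for every clopen $U\subseteq H$. By (a), applied to $S\setminus B$, neither $p(x)$ nor $q(x)$ belongs to $H$, for almost every $x\notin B$.

If $x\in B$, then $p(x)\in H$. Also $q(x)\in H$, unless $\ell(x)$ is one of the countably many $y$ occurring in the coordinates on which the $U_j$ depend. These exceptional $x$ form a negligible set. So $p^{-1}[H]$ and $q^{-1}[H]$ both differ negligibly from $B$.

**(c)** The Borel sets whose two inverse images are measurable and differ negligibly form a $\sigma$-algebra. By (b) it contains all Borel sets. The Borel measures $\lambda$ and $\mu p^{-1}$ agree on open sets, so they are equal. Finally, every $\lambda$-negligible set is included in a negligible Borel set, and $\mu$ is complete.

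**Remark** Since $\pi p$ is the identity, $\lambda\pi^{-1}[B]=\mu B$ for Borel $B\subseteq S$. So $\pi^{-1}[N]$ is negligible whenever $N$ is. Moreover $p$ induces an isomorphism between the measure algebras of $\lambda$ and $\mu$.

**2G Theorem** Let $\ell:T\to Y$ be a labelling and $T'\subseteq T$.

(a) $\mathfrak S_\ell=\{q^{-1}[H]:H\in\mathfrak K\}$ is a zero-dimensional Hausdorff topology on $S$ which makes $\mu$ quasi-Radon. The function equal to $e_{\ell(x)}$ at each $x\in T'$, and to $0$ elsewhere, belongs to $M(\mathfrak S_\ell,X)$.

(b) The function on $K$ equal to $e_{\ell(x)}$ at $q(x)$ for each $x\in T'$, and to $0$ elsewhere, belongs to $M(\mathfrak K,X)$.

(c) Let $g_\ell:K\to K$ exchange $p(x)$ with $q(x)$ for each $x\in T$, and fix all other points. Then $g_\ell[H]\triangle H$ is negligible for every measurable $H$. In particular, $g_\ell$ is an automorphism of the measure space $(K,\lambda)$.

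**proof (a)** The map $q$ is injective, so $\mathfrak S_\ell$ is Hausdorff and zero-dimensional. Its members are measurable, and $\mu$ is $\tau$-additive for it, by 2F and the $\tau$-additivity of $\lambda$. It includes the original topology of $S$, because $\pi q$ is the identity. So $\mu$ is inner regular for its closed sets.

Put $U_{ym}=\{(x,z):z(y,m)=1\}$. For $F\in\mathcal F$, 2D(a) gives
$$\lambda\big(\textstyle\bigcup_{y\in F}U_{ym}\big)=\mu\big(\bigcup_{y\in F}G_{ym}\big)\le\sum_{n\ge m}n2^{-n},$$
and the right side tends to $0$ as $m\to\infty$. Now use 2F and 2B(a), with gauges satisfying $\Delta(x)=q^{-1}[U_{\ell(x)m}]$ for $x\in T'$.

**(b)** Use 2B(a) with $\Delta(q(x))=U_{\ell(x)m}$ for $x\in T'$.

**(c)** The set $g_\ell[H]\triangle H$ is included in $\pi^{-1}\big[p^{-1}[H]\triangle q^{-1}[H]\big]$, which is negligible.

## 3. Examples

It remains to find a labelling for which the change of topology is necessary. The main step is 3A, and the examples themselves are 3D and 3E. We write $Z=\{0,1\}^{\mathbb N}$, and $\nu$ for its usual measure.

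**3A Lemma** There is a family $\langle R_y\rangle_{y\in Y}$ of subsets of $Z$ with the following properties.

(i) $\bigcup_{y\in\Theta}R_y$ is negligible for every thin $\Theta\subseteq Y$.

(ii) Suppose that $V_i\subseteq Z$ is clopen and $Y_i\subseteq Y$ is closed for each $i\in\mathbb N$, and that
$$R_y\subseteq O(y)=\bigcup\{V_i:y\in Y_i\}\quad\text{for every }y.$$
Then $\nu O(y)=1$ for some $y$.

**proof (a)** Let $\theta$ be the least cardinal of a family of negligible subsets of $Z$ with non-negligible union. Then $\omega_1\le\theta\le\mathfrak c$. Make the following choices:

- a non-decreasing family $\langle N_\alpha\rangle_{\alpha<\theta}$ of negligible sets with non-negligible union;
- clopen sets $z_\alpha(l)$, for $\alpha<\theta$ and $l\in\mathbb N$, with $\nu z_\alpha(l)\le4^{-l}$ and $N_\alpha\subseteq\limsup_lz_\alpha(l)$;
- distinct points $u_\alpha\in Z$, for $\alpha<\theta$;
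- for each $l$, an independent family $\langle B(l,\rho)\rangle$ of clopen sets of measure $4^{-l}$, indexed by the finite $0$–$1$ sequences $\rho$.

For the second choice, take a sequence of clopen sets of total measure at most $\frac14$ which covers each point of $N_\alpha$ infinitely often, and group its terms into finite blocks.

Identify the $l$th factor of $Y$ with the countably infinite set of pairs $(M,j)$, where $M\subseteq Z$ is clopen, $\nu M\le l4^{-l}$ and $j\in\mathbb N$. Write $y(l)=(M_l(y),j_l(y))$.

Say that $y$ **captures** $\alpha$ if $z_\alpha(l)\subseteq M_l(y)$ for all but finitely many $l$. Put
$$B_l^\alpha(y)=B\big(l,u_\alpha{\restriction}j_l(y)\big),\qquad R_y=\bigcup\big\{\limsup_lB_l^\alpha(y):y\text{ captures }\alpha\big\}.$$

**(b)** Let $\Theta$ be thin, with witnesses $D_l$. Both $M_l(y)$ and $B^\alpha_l(y)$ depend on $y$ only through $y{\restriction}l$. The union of the sets $M_l(y)$ with $y{\restriction}l\in D_l$ therefore has measure at most $l2^{-l}$. By the Borel–Cantelli lemma, the upper limit of these unions is a negligible set $M^*$.

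If some $y\in\Theta$ captures $\alpha$, then $N_\alpha\subseteq M^*$. Such $\alpha$ form a bounded subset of $\theta$, so there are fewer than $\theta$ of them.

For each $\alpha$, the union of the sets $B^\alpha_l(y)$ with $y{\restriction}l\in D_l$ has measure at most $2^{-l}$. So $\bigcup_{y\in\Theta}\limsup_lB_l^\alpha(y)$ is negligible. Thus $\bigcup_{y\in\Theta}R_y$ is covered by fewer than $\theta$ negligible sets, and (i) holds.

**(c)** Now take $V_i$ and $Y_i$ as in (ii), and suppose that $\nu O(y)<1$ for every $y$. For $\alpha<\theta$, clopen $V\subseteq Z$ and $m,k\in\mathbb N$, let $Y(\alpha,V,m,k)$ be the set of $y$ such that
$$\nu(V\setminus O(y))\ge1/k,\qquad\nu\big(V\cap B^\alpha_l(y)\setminus O(y)\big)=0\ \text{ for every }l\ge m.$$
This set is Borel, because $\{(a,y):a\in O(y)\}=\bigcup_iV_i\times Y_i$ is Borel.

If $y$ captures $\alpha$, then $y\in Y(\alpha,V,m,k)$ for some $V$, $m$ and $k$. To see this, let $P$ be the support of the restriction of $\nu$ to the compact set $Z\setminus O(y)$. The relatively open sets $P\cap\bigcup_{l\ge m}B^\alpha_l(y)$, for $m\in\mathbb N$, have empty intersection, since $R_y\subseteq O(y)$. By Baire's theorem one of them is not dense in $P$. Take a clopen $V$ which meets $P$ but misses that set, and then take $k$ large enough.

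**(d)** For $\sigma\in Q$ and $H\subseteq\theta$ with $\#H\le|\sigma|$, put
$$[\sigma,H]=\{y\supseteq\sigma:z_\beta(l)\subseteq M_l(y)\text{ whenever }\beta\in H,\ l>|\sigma|\}.$$
This set is closed in $Y$. It is non-empty, since we may take $M_l=\bigcup_{\beta\in H}z_\beta(l)$ for $l>|\sigma|$.

If $y\in[\sigma,H]\cap[\sigma',H']$, then for all large $n$
$$y\in[y{\restriction}n,H\cup H']\subseteq[\sigma,H]\cap[\sigma',H'].$$
So these sets form a base for a topology $\mathfrak L$ on $Y$, finer than the usual one.

The space $(Y,\mathfrak L)$ is a Baire space. Indeed, every non-empty open set includes basic sets with $|\sigma|$ arbitrarily large. A decreasing sequence of basic sets with $|\sigma|\to\infty$ has non-empty intersection, by completeness of the usual metric on $Y$. Note also that the Borel sets of $Y$ have the Baire property for $\mathfrak L$.

**(e)** Fix $\alpha<\theta$. The points capturing $\alpha$ include a non-empty $\mathfrak L$-open set, namely any $[\sigma,\{\alpha\}]$. By (c) and (d), some $Y(\alpha,V,m,k)$ is $\mathfrak L$-comeagre in some basic set $[\sigma,H_\alpha]$. There is an uncountable set $J\subseteq\theta$ on which $V$, $m$, $k$ and $\sigma$ are constant.

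Put $l=m+|\sigma|$. Choose $d$ with $(1-4^{-l})^d<1/k$, and put $n=l+d|\sigma|$. There are only countably many finite sequences of clopen sets. So we can find distinct $\alpha_1,\dots,\alpha_d\in J$ for which the sets
$$M_i=\bigcup_{\beta\in H_{\alpha_s}}z_\beta(i)\qquad(|\sigma|<i\le n)$$
do not depend on $s$. Take $j$ so large that the sequences $u_{\alpha_s}{\restriction}j$ are distinct.

Let $\tau$ be the extension of $\sigma$ to length $n$ with $\tau(i)=(M_i,j)$ for $|\sigma|<i\le n$. This is legitimate because $\nu M_i\le|\sigma|4^{-i}\le i4^{-i}$. Put $H=\bigcup_{s\le d}H_{\alpha_s}$. Then $\#H\le n$, and $[\tau,H]\subseteq[\sigma,H_{\alpha_s}]$ for every $s$.

Consequently some $y\in[\tau,H]$ belongs to all the sets $Y(\alpha_s,V,m,k)$. As $j_l(y)=j$, the sets $B_l^{\alpha_s}(y)$, for $s\le d$, are independent. Each meets $V\setminus O(y)$ in a negligible set. So
$$1/k\le\nu(V\setminus O(y))\le(1-4^{-l})^d<1/k,$$
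a contradiction. This proves (ii).

**Remark** Two tools here are borrowed from the study of the additivity of measure. The category argument in (c) is one used by Bartoszyński, and $\mathfrak L$ is adapted from localization forcing; see [BJ95], §§2.3 and 3.1.

**3B Proposition** There are disjoint sets $T_\xi\subseteq S$, for $\xi<\mathfrak c$, and a labelling $\ell:\bigcup_\xi T_\xi\to Y$ with the following property. For every $\xi$, and every gauge $\Delta$ for the original topology of $S$, there are $x_1,\dots,x_n\in T_\xi$ with
$$\{\ell(x_i):i\le n\}\in\mathcal F,\qquad\mu\big(\textstyle\bigcup_{i\le n}\Delta(x_i)\big)\ge\frac12.$$

**proof** Identify $S$ with $Z\times Z$ by a measure-preserving homeomorphism. Partition $Z$ into sets $Z_{\xi y}$ of outer measure $1$, indexed by $\mathfrak c\times Y$; a partition into $\mathfrak c$ such sets is classical ([Fr03], 419I). Put
$$T_\xi=\bigcup_{y\in Y}R_y\times Z_{\xi y},$$
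and let $\ell$ take the value $y$ on $R_y\times Z_{\xi y}$. By 3A(i), $\ell$ is a labelling.

Fix $\xi$ and $\Delta$. For clopen $V\subseteq Z$ and $k\in\mathbb N$, let $Y_{Vk}$ be the set of $y$ with the following property: there are $k$ points of $T_\xi$, all with label $y$, whose gauge sets together cover $V\times G$ for some open $G$ with $\nu G\ge\frac34$.

Suppose that $a\in R_y$. For each $b\in Z_{\xi y}$, choose a clopen rectangle containing $(a,b)$ and included in $\Delta(a,b)$. The second sides of these rectangles cover $Z_{\xi y}$, so finitely many of them, say $k$, cover a set of measure at least $\frac34$. Let $V$ be the intersection of the corresponding first sides. Then $a\in V$ and $y\in Y_{Vk}$.

We may therefore apply 3A(ii) to the countably many pairs $(V,\overline{Y_{Vk}})$. This gives a point $y$ and pairs $(V_1,k_1),\dots,(V_t,k_t)$ with $y\in\overline{Y_{V_sk_s}}$ for each $s$ and $\nu(\bigcup_sV_s)\ge\frac34$.

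Put $n=\sum_sk_s$. For each $s$ choose $y_s\in Y_{V_sk_s}$ with $y_s{\restriction}n=y{\restriction}n$, and take $k_s$ points witnessing that $y_s\in Y_{V_sk_s}$. The labels of these $n$ points agree in their first $n$ terms, so they form a member of $\mathcal F$. By Fubini's theorem, the gauge sets of these points cover a set of measure at least $\frac9{16}$.

**3C Lemma** Take $T_\xi$ and $\ell$ from 3B. Fix $\xi$, and for each $x\in T_\xi$ let $H_x\subseteq K$ be an open set containing $p(x)$. Then there are $x_1,\dots,x_n\in T_\xi$ with $\{\ell(x_i):i\le n\}\in\mathcal F$ and $\lambda(\bigcup_{i\le n}H_{x_i})\ge\frac14$.

**proof** Choose clopen sets $U_x$ with $p(x)\in U_x\subseteq H_x$. By 2E(i) and 2D(c), there is a cylinder $\Delta(x)\ni x$ with $\mu(U_x^*\,|\,\Delta(x))\ge\frac12$. Put $\Delta(x)=S$ for $x\notin T_\xi$, and take $x_1,\dots,x_n$ from 3B.

Cylinders are nested or disjoint, so some of the $\Delta(x_i)$ form a disjoint family with the same union. Hence
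$$\lambda\big(\textstyle\bigcup_iU_{x_i}\big)=\mu\big(\bigcup_iU^*_{x_i}\big)\ge\frac12\mu\big(\bigcup_i\Delta(x_i)\big)\ge\frac14.$$

**3D Example** There are $2^{\mathfrak c}$ zero-dimensional Hausdorff topologies on $[0,1]$, each making Lebesgue measure quasi-Radon, whose classes of McShane integrable functions into the reflexive space $X$ are pairwise incomparable. Each class strictly includes the class given by the usual topology. All these distinctions are witnessed by bounded functions.

**proof** The measure space $(S,\mu)$ is isomorphic to $[0,1]$ with Lebesgue measure, so we may construct the topologies on $S$.

For $\Gamma\subseteq\mathfrak c$, let $\ell_\Gamma$ be the restriction of $\ell$ to $\bigcup_{\xi\in\Gamma}T_\xi$, and write $\mathfrak S_\Gamma$ for $\mathfrak S_{\ell_\Gamma}$. Let $\phi_\xi(x)=e_{\ell(x)}$ for $x\in T_\xi$, and $\phi_\xi(x)=0$ elsewhere. We claim that
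$$\phi_\xi\in M(\mathfrak S_\Gamma,X)\iff\xi\in\Gamma.$$

If $\xi\in\Gamma$, this is 2G(a). If $\xi\notin\Gamma$, then $q_{\ell_\Gamma}$ agrees with $p$ on $T_\xi$. So any $\mathfrak S_\Gamma$-gauge assigns to each $x\in T_\xi$ a set $q_{\ell_\Gamma}^{-1}[H_x]$, where $H_x$ is open and contains $p(x)$. By 3C and 2F, the hypothesis of 2B(b) holds, and $\phi_\xi$ is not integrable.

Now let $\Gamma$ run through $2^{\mathfrak c}$ subsets of $\mathfrak c$, none included in another. The resulting classes are pairwise incomparable.

By 1B(b), the class given by the usual topology of $[0,1]$ is included in every $M(\mathfrak S_\Gamma,X)$. Taking $\Gamma=\emptyset$, we see that it contains no $\phi_\xi$. So its inclusion in each of the chosen classes is strict.

**3E Example** There are a compact Radon probability space $(K,\mathfrak K,\lambda)$, with the same measure algebra as Lebesgue measure, a bounded McShane integrable function $\psi:K\to X$, and a measure-preserving involution $g$ of $K$, such that $\psi g$ is not McShane integrable.

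Moreover, there are $2^{\mathfrak c}$ compact Hausdorff topologies on $K$, each making $\lambda$ Radon, whose classes of McShane integrable functions into $X$ are pairwise incomparable.

**proof** Use the space of 2E, and write $g_\Gamma$ for $g_{\ell_\Gamma}$. Let $\psi_\xi$ take the value $e_{\ell(x)}$ at $q_\ell(x)$ for each $x\in T_\xi$, and $0$ elsewhere. By 2G(b), $\psi_\xi\in M(\mathfrak K,X)$.

If $\xi\notin\Gamma$, then $\psi_\xi g_\Gamma=\psi_\xi$. If $\xi\in\Gamma$, then $\psi_\xi g_\Gamma$ takes the value $e_{\ell(x)}$ at $p(x)$ for each $x\in T_\xi$, and is $0$ elsewhere. By 3C and 2B(b), this function is not in $M(\mathfrak K,X)$. Together with 2G(c), this proves the first assertion.

Put $\mathfrak K_\Gamma=\{g_\Gamma[H]:H\in\mathfrak K\}$. This is a compact Hausdorff topology, and it makes $\lambda$ Radon by 2G(c). Also $\psi_\xi\in M(\mathfrak K_\Gamma,X)$ iff $\psi_\xi g_\Gamma\in M(\mathfrak K,X)$, that is, iff $\xi\notin\Gamma$. Let $\Gamma$ run through the family used in 3D.

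**Remark** The involution $g$ induces the identity on the measure algebra. In particular, McShane integrability has no characterization in terms of the measure space and the range space alone, even among compact Radon spaces.

**Problem** The topologies of 3D are only shown to make Lebesgue measure quasi-Radon, while the Radon measure of 3E lives on a larger set. Can two topologies on $[0,1]$, both making Lebesgue measure Radon, give different McShane integrable functions?

## References

[APR10] A. Avilés, G. Plebanek & J. Rodríguez, 'The McShane integral in weakly compactly generated spaces', J. Funct. Anal. 259 (2010) 2776–2792; arXiv:1001.4896.

[BJ95] T. Bartoszyński & H. Judah, *Set Theory: On the Structure of the Real Line.* A K Peters, 1995.

[DFJP74] W. J. Davis, T. Figiel, W. B. Johnson & A. Pełczyński, 'Factoring weakly compact operators', J. Funct. Anal. 17 (1974) 311–327.

[DK08] P. Dodos & V. Kanellopoulos, 'On filling families of finite subsets of the Cantor set', Math. Proc. Cambridge Philos. Soc. 145 (2008) 165–175; arXiv:0805.2031.

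[DP03] L. Di Piazza & D. Preiss, 'When do McShane and Pettis integrals coincide?', Illinois J. Math. 47 (2003) 1177–1187.

[DR10] R. Deville & J. Rodríguez, 'Integration in Hilbert generated Banach spaces', Israel J. Math. 177 (2010) 285–306.

[FM94] D. H. Fremlin & J. Mendoza, 'On the integration of vector-valued functions', Illinois J. Math. 38 (1994) 127–147.

[Fr92] D. H. Fremlin, 'The McShane and Birkhoff integrals of vector-valued functions', University of Essex Mathematics Department Research Report 92-10.

[Fr95] D. H. Fremlin, 'The generalized McShane integral', Illinois J. Math. 39 (1995) 39–67.

[Fr03] D. H. Fremlin, *Measure Theory, Vol. 4: Topological Measure Spaces.* Torres Fremlin, 2003.
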